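\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Stopping Argument for Picking Sequences in Weighted Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakraborty, Schmidt-Kraepelin, and Suksompong characterized the picking sequences that guarantee each of the weighted fairness notions WEF1, WWEF1, and WPROP1.
We give one short proof of all three characterizations.
It stops the sequence when the last item above a value threshold is taken, counts the picks made so far, and integrates over the threshold.
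The same stopping time yields weight-monotonicity for two agents.
We also give short derivations of the resulting theorems on divisor methods and the quota method.
\end{abstract}

\section{Introduction}

Suppose that coalition partners of different sizes agree to fill the cabinet by taking turns, with each party claiming its favorite vacant post when its turn comes.
Which orders of turns lead to a fair outcome, whatever the parties' preferences may be?

\citet{CSS21}, henceforth CSS, answered this question for three notions: \emph{weighted envy-freeness up to one item (WEF1)}, its weak version \emph{WWEF1}, and \emph{weighted proportionality up to one item (WPROP1)}.
In each case, a picking sequence guarantees the notion exactly when the numbers of picks in every prefix obey a linear inequality.
We regard this three-part characterization (their Theorems~3.1--3.3) as their main theorem, since their fairness guarantees for apportionment methods are derived from it.

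That the inequalities are necessary is easy to see, and the work lies in showing that they suffice.
For WEF1, CSS invoke a lemma of \citet{CISZ21}.
For WWEF1 and WPROP1, they cut the sequence into phases and run two separate inductions, each with a strengthened hypothesis that carries a surplus from one phase to the next.

\subsection{Our Results}

In Section~\ref{sec:general}, we prove the full characterization from the following observation.
Fix an agent and a threshold, and call an item \emph{large} if her value for it reaches the threshold.
Stop the sequence when the last large item is taken.
At that moment, she holds exactly as many large items as she has had picks, while nobody holds more large items than picks.
An inequality between numbers of picks is therefore an inequality between numbers of large items, and integrating over the threshold makes it an inequality between utilities.
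There is no induction, and the three notions differ only in one constant and in whom the agent compares herself with.

We then recover the other theorems of CSS on picking sequences, as listed in Table~\ref{table:summary}.
For weight-monotonicity with two agents, a comparison of two stopping times replaces their analysis of adjacent swaps.
In Section~\ref{sec:divisor}, we classify the fair divisor methods by testing a single prefix.
In Section~\ref{sec:quota}, we treat the quota method, whose two-agent case turns out to need no separate monotonicity argument.
The statements are all due to CSS, and no proof below relies on an outside result.
We do not revisit their counterexamples to monotonicity or their results on Nash welfare.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Result & In CSS & Here \\
\midrule
\textbf{Characterization of fair sequences} & Theorems 3.1--3.3 & Theorem~\ref{thm:main} \\
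Consistency implies monotonicity & Theorems 3.4--3.6 & Theorem~\ref{thm:mon} \\
Classification of fair divisor methods & Theorems 4.3, 4.4, 4.9 & Theorem~\ref{thm:divisor} \\
Weighted power means give WWEF1 & Theorem 4.6 & Corollary~\ref{cor:means} \\
Guarantees of the quota method & Theorems 5.3, 5.4 & Theorem~\ref{thm:quota} \\
\bottomrule
\end{tabular}
\caption{The results proved in this paper. The first row is the main theorem.}
\label{table:summary}
\end{table}

\subsection{Further Related Work}

\citet{CSeS24} and \citet{HSV24} extended the characterization to the notions WEF$(x,y)$, again by induction over phases, and \citet{MSST25} reused that induction for submodular utilities.

The simplest earlier analysis that we know of is by \citet{WZZ25}, who applied it to WEF1 and WEF$(x,y)$.
It builds on a continuous view of picking due to \citet{LLW22}, and was recently used by \citet{Teh26}.
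In that analysis, two bundles are represented as step functions of the weight-normalized number of picks.
One claim compares the lengths of their domains, a second compares the functions pointwise after a shift, and the result follows by integration.
We integrate over values instead of picks.
As a result, no pick of one agent has to be aligned with a pick of another, and the reparametrization, the shift, and both claims disappear.
The same lines also cover proportionality.
For the latter notion, \citet{VN23} described, in terms of ranks, the bundles that are WPROP1 for all utilities consistent with a given ranking.

Our ingredients are elementary.
Decomposing a utility function by thresholds is the standard device behind stochastic dominance \citep{BM01,AGMW15}.
The principle that identical rankings are the worst case for an agent who picks greedily appears in the work of \citet{BL16}.
CSS themselves point out that their theorem amounts to a reduction to identical binary utilities, and our proof carries out this reduction directly.

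\section{Preliminaries}
\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the agents and $M=\{1,\dots,m\}$ the items.
Agent $i$ has a weight $w_i>0$ and a nonnegative additive utility function $u_i$.
An \emph{allocation} is a partition $(M_1,\dots,M_n)$ of $M$.
For $J\subseteq N$, write $w_J=\sum_{j\in J}w_j$ and $M_J=\bigcup_{j\in J}M_j$.

\begin{definition}[\citealp{CISZ21,AMS20}]
Below, $B$ denotes a set of at most one item.
An allocation is
\begin{itemize}
\item \emph{WEF1} if for all $i,j$, some $B\subseteq M_j$ satisfies $\frac{u_i(M_i)}{w_i}\ge \frac{u_i(M_j\setminus B)}{w_j}$;
\item \emph{WWEF1} if for all $i,j$, some $B\subseteq M_j$ satisfies that inequality or $\frac{u_i(M_i\cup B)}{w_i}\ge \frac{u_i(M_j)}{w_j}$;
\item \emph{WPROP1} if for all $i$, some $B\subseteq M\setminus M_i$ satisfies $u_i(M_i\cup B)\ge \frac{w_i}{w_N}\,u_i(M)$.
\end{itemize}
\end{definition}

A \emph{picking sequence} $\pi$ names an agent for each of $m$ turns.
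Each agent ranks the items by utility, with ties resolved in a fixed order, and in each of her turns takes her highest-ranked remaining item.
We write $t_i(k)$ for the number of agent $i$'s picks in the first $k$ turns, set $t_J(k)=\sum_{j\in J}t_j(k)$, and omit $k$ when the prefix is understood.
For given weights, $\pi$ \emph{satisfies} a fairness notion if its outcome does so for all utility functions.

\begin{definition}
Consider a family containing at most one picking sequence for each $n$, $m$, and weight vector.
Each property below concerns pairs of instances for which the family provides a sequence.
The family is
\begin{itemize}
\item \emph{resource-monotone} if adding an item lowers no agent's utility, and \emph{resource-consistent} if adding an item only appends a turn;
\item \emph{population-monotone} if adding an agent raises no original agent's utility, and \emph{population-consistent} if adding an agent only inserts turns for her, followed by truncation to length $m$;
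\item \emph{weight-monotone} if raising an agent's weight never lowers her utility, and \emph{weight-consistent} if raising her weight only moves turns of hers earlier and inserts turns for her, followed by truncation to length $m$.
\end{itemize}
\end{definition}

\section{General Picking Sequences}
\label{sec:general}

We start with the main theorem.

\begin{theorem}
\label{thm:main}
A picking sequence satisfies
\begin{enumerate}[label=(\alph*)]
\item WEF1 if and only if $\frac{t_i}{t_j-1}\ge\frac{w_i}{w_j}$ in every prefix, for all $i,j$ with $t_j\ge2$;
\item WWEF1 if and only if in every prefix, for all $i,j$ with $t_j\ge2$, we have $\frac{t_i}{t_j-1}\ge\frac{w_i}{w_j}$ when $w_i\ge w_j$, and $\frac{t_i+1}{t_j}\ge\frac{w_i}{w_j}$ when $w_i\le w_j$;
\item WPROP1 if and only if $t_i(k)\ge\frac{w_i}{w_N}\,k-1$ for all $i$ and all $k\le m$.
\end{enumerate}
\end{theorem}

A \emph{top set} of an agent is a nonempty initial segment of her ranking.

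\begin{lemma}
\label{lem:stop}
Let $T$ be a top set of agent $i$, and let $k$ be the turn in which the last remaining item of $T$ is taken.
Then $|M_i\cap T|=t_i(k)$, and $|M_j\cap T|\le t_j(k)$ for every agent $j$.
\end{lemma}

\begin{proof}
All of $T$ is taken in the first $k$ turns, which gives the inequality for every agent.
In each of these turns an item of $T$ is available, so everything that $i$ picks in them lies in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All conditions are trivial when $n=1$ or $i=j$, so we disregard these cases.
Each notion compares an agent $i$ with a set $J$ of other agents.
Let $r=w_i/w_J$, where $J$ and a constant $c$ are chosen as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & WEF1 & WWEF1 & WPROP1 \\
\hline
$J$ & $\{j\}$ & $\{j\}$ & $N\setminus\{i\}$ \\
$c$ & $r$ & $\max\{r,1\}$ & $r+1$
\end{tabular}
\end{center}
Let $\beta$ be agent $i$'s highest utility for an item of $M_J$, with $\beta=0$ if $M_J=\emptyset$.
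The best choice of $B$ has $u_i(B)=\beta$, so the fairness requirement rearranges to
\begin{equation}
\label{eq:value}
r\,u_i(M_J)\le u_i(M_i)+c\,\beta .
\end{equation}
Likewise, the condition in the theorem rearranges to
\begin{equation}
\label{eq:count}
r\,t_J(k)\le t_i(k)+c\qquad\text{for all }k\le m.
\end{equation}
(In (a) and (b), this is automatic when $t_j\le1$, as $c\ge r$. In (c), use $\frac{w_i}{w_N}=\frac{r}{r+1}$ and $k=t_i+t_J$.)
We show that \eqref{eq:value} holds for all utility functions if and only if \eqref{eq:count} holds.

($\Rightarrow$) As in CSS, let everyone value the first $k$ items at $1$ and the others at $0$.
Then $u_i(M_J)=t_J(k)$, $u_i(M_i)=t_i(k)$, and $\beta\le1$, so \eqref{eq:value} gives \eqref{eq:count}.

($\Leftarrow$) For $0<\theta\le\beta$, the set $T_\theta=\{g\in M: u_i(g)\ge\theta\}$ is a top set of agent $i$.
With $k$ as in Lemma~\ref{lem:stop},
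\[
r\,|M_J\cap T_\theta|\;\le\; r\,t_J(k)\;\le\; t_i(k)+c\;=\;|M_i\cap T_\theta|+c .
\]
Integrate over $\theta\in(0,\beta]$.
An item $g$ lies in $T_\theta$ on an interval of length $\min\{u_i(g),\beta\}$, which equals $u_i(g)$ for $g\in M_J$.
Hence the left end integrates to $r\,u_i(M_J)$ and the right end to at most $u_i(M_i)+c\beta$, proving \eqref{eq:value}.
\end{proof}

The equivalence of \eqref{eq:value} and \eqref{eq:count} used only that $r,c\ge0$.
Taking $J=\{j\}$ and $c=rx+y$ therefore also gives the later characterization of WEF$(x,y)$ \citep{CSeS24,HSV24}.

We turn to monotonicity.
Parts (a) and (b) of the next theorem follow the argument of CSS, while part (c) is a second application of Lemma~\ref{lem:stop}.

\begin{theorem}
\label{thm:mon}
For a family of picking sequences,
\begin{enumerate}[label=(\alph*)]
\item resource-consistency implies resource-monotonicity;
\item population-consistency implies population-monotonicity;
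\item with two agents, weight-consistency implies weight-monotonicity.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b) If an agent takes her favorite item from each of two pools $X\subseteq Y$, the inclusion persists, because her favorite in $Y$ is either outside $X$ or also her favorite in $X$.
Run the corresponding turns of the old and new sequences side by side.
In (a), the new pool always contains the old one, and the appended turn harms nobody.
In (b), the old pool always contains the new one, since the newcomer's turns only shrink the latter, and truncated turns yield nothing.
A pick from a larger pool is worth at least as much, so both claims follow.

(c) Suppose that agent $1$'s weight rises, and mark the new sequence and its outcome with primes.
Advancing or inserting her turns cannot reduce her count in any prefix, so $t'_1(k)\ge t_1(k)$ for all $k$.
By integration over thresholds, it suffices to prove $|M'_1\cap T|\ge|M_1\cap T|$ for each top set $T$ of agent~$1$.

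Let $T$ be the smallest top set violating this, and let $g$ be her lowest-ranked item in $T$.
By minimality, $g\in M_1$ and $g\in M'_2$.
Let $k$ and $k'$ be the turns in which $T$ runs out under $\pi$ and $\pi'$.
Under $\pi$, agent $1$ takes $g$ only when the rest of $T$ is gone, that is, in turn $k$.
Thus each of the first $k$ items taken under $\pi$ either lies in $T$ or is ranked above $g$ by agent~$2$.
Under $\pi'$, all of these items are gone by the end of turn $k'$, because by then $T$ has run out and agent $2$ has chosen $g$.
Hence $k'\ge k$, and Lemma~\ref{lem:stop} gives
\[
|M'_1\cap T|=t'_1(k')\ge t'_1(k)\ge t_1(k)=|M_1\cap T|,
\]
a contradiction.
\end{proof}

\section{Divisor Methods}
\label{sec:divisor}

A \emph{divisor method} is specified by a strictly increasing function $f$ on the nonnegative integers with $t\le f(t)\le t+1$.
Each turn goes to an agent minimizing $f(t_i)/w_i$, with ties resolved in a fixed order.
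Adams' method has $f(t)=t$ and Jefferson's has $f(t)=t+1$.

We use a standard equivalent description \citep{BY01}: label agent $i$'s $(s+1)$st pick with $f(s)/w_i$, and sort all picks by label.
A new agent only inserts labels, and a higher weight only lowers its owner's labels.
Every divisor method therefore has all three consistency properties, and Theorem~\ref{thm:mon} applies to it.
Since the labels are sorted, every prefix satisfies
\begin{equation}
\label{eq:sorted}
\frac{f(t_j-1)}{w_j}\le\frac{f(t_i)}{w_i}\qquad\text{for all $i,j$ with $t_j\ge1$.}
\end{equation}
Moreover, for large $m$, the picks with label below $1$ form a prefix, which we call the \emph{test prefix}.
In it, $t_i$ is the least integer $t\ge0$ with $f(t)\ge w_i$.

Finally, by \eqref{eq:count} with $c=\max\{r,1\}$, the condition for WWEF1 can be written without comparing the weights:
\begin{equation}
\label{eq:weak}
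\frac{w_i}{w_j}\le\max\left\{\frac{t_i}{t_j-1},\frac{t_i+1}{t_j}\right\}\qquad\text{whenever }t_j\ge2.
\end{equation}

\begin{theorem}
\label{thm:divisor}
A divisor method satisfies
\begin{enumerate}[label=(\alph*)]
\item WEF1 if and only if it is Adams' method;
\item WWEF1 if and only if $f(t)/t$ is nonincreasing for $t\ge1$ and $f(t)/(t+1)$ is nondecreasing for $t\ge0$;
\item WPROP1 if and only if it is Jefferson's method.
\end{enumerate}
\end{theorem}

\begin{proof}
The two conditions in (b) together say exactly that
\begin{equation}
\label{eq:f}
\frac{f(a)}{f(b)}\le\max\left\{\frac ab,\frac{a+1}{b+1}\right\}\qquad\text{for all integers }a\ge0,\ b\ge1,
\end{equation}
since the maximum is its first term when $a\ge b$ and its second when $a\le b$.

($\Leftarrow$) For (a), inequality \eqref{eq:sorted} with $f(t)=t$ is the condition of Theorem~\ref{thm:main}(a).
For (b), combine \eqref{eq:sorted} with \eqref{eq:f} for $a=t_i$ and $b=t_j-1$ to obtain \eqref{eq:weak}.
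For (c), inequality \eqref{eq:sorted} reads $t_j\le w_j(t_i+1)/w_i$, which also holds if $t_j=0$.
Summing over all $j$ gives $k\le w_N(t_i+1)/w_i$, the condition of Theorem~\ref{thm:main}(c).

($\Rightarrow$) In each part, we apply Theorem~\ref{thm:main} to the test prefix.

For (a), suppose that $f(a)>a$ for some $a$.
Take two agents with weights $f(a)$ and $z\ge3$.
Then $t_1=a$ and $t_2\ge z-1$, so $f(a)/z\le a/(z-2)$.
Multiplying by $z$ and letting $z\to\infty$ gives $f(a)\le a$, a contradiction.

For (b), inequality \eqref{eq:f} is trivial if $f(a)=0$.
Otherwise, take two agents with weights $f(a)$ and $z>f(b)$.
Then $t_1=a$ and $t_2\ge b+1$, so \eqref{eq:weak} bounds $f(a)/z$ by the right side of \eqref{eq:f}.
Now let $z$ decrease to $f(b)$.

For (c), suppose that $f(b)<z<b+1$ for some $b$ and $z$.
Give agent $1$ a positive integer weight $a$, and add $a^2$ agents of weight $z$.
Then $t_1\le a$, and the prefix has length at least $a^2(b+1)$, so
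\[
a+1\ge\frac{a}{a+a^2z}\cdot a^2(b+1),\qquad\text{that is,}\qquad
\Bigl(1+\frac1a\Bigr)\Bigl(z+\frac1a\Bigr)\ge b+1 .
\]
Letting $a\to\infty$ gives $z\ge b+1$, a contradiction.
\end{proof}

For $p\in\mathbb R$ and $\lambda\in[0,1]$, let $\mu(x,y)=(\lambda x^p+(1-\lambda)y^p)^{1/p}$, read as $x^\lambda y^{1-\lambda}$ when $p=0$.
The corresponding \emph{weighted power-mean method} has $f(t)=\mu(t,t+1)$, with the convention $f(0)=0$ when $p\le0$.
The methods of Adams, Jefferson, Webster, Hill, and Dean arise from $(p,\lambda)=(1,1)$, $(1,0)$, $(1,\frac12)$, $(0,\frac12)$, and $(-1,\frac12)$.

\begin{corollary}
\label{cor:means}
Every weighted power-mean method, and in particular each of these five methods, satisfies WWEF1.
\end{corollary}

\begin{proof}
The mean $\mu$ is homogeneous of degree one and nondecreasing in each argument.
Hence $f(t)/t=\mu(1,1+\frac1t)$ is nonincreasing and $f(t)/(t+1)=\mu(\frac t{t+1},1)$ is nondecreasing.
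Setting $f(0)=0$ preserves both properties.
\end{proof}

\section{Quota Method}
\label{sec:quota}

Scale the weights so that $w_N=1$.
Agent $i$ is \emph{eligible} in turn $k$ if $t_i(k-1)<w_ik$.
Some agent always is, because these counts sum to $k-1$.
Call $s/w_i$ the \emph{deadline} of agent $i$'s $s$th pick.
The \emph{quota method} \citep{BY75} gives each turn to an eligible agent whose next pick has the earliest deadline, with ties resolved in a fixed order.

CSS deduce WPROP1 from Balinski and Young's theorem that this method satisfies lower quota.
To remain self-contained, we prove the required bound by the classical earliest-deadline-first argument from scheduling.

\begin{theorem}
\label{thm:quota}
The quota method satisfies WWEF1, WPROP1, and resource-monotonicity, but not WEF1.
With two agents, it is weight-consistent and weight-monotone.
\end{theorem}

\begin{proof}
The choice in each turn does not depend on $m$, so Theorem~\ref{thm:mon}(a) gives resource-monotonicity.

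With two agents, suppose that Jefferson's method chooses $i$ over $j$ in turn $k=t_i+t_j+1$.
Then $w_jt_i<w_j(t_i+1)\le w_i(t_j+1)$, and adding $w_it_i$ gives $t_i<w_ik$.
So Jefferson's choice is always eligible, and the two methods coincide.
This proves the last sentence of the theorem.
It also shows that WEF1 fails, since the proof of Theorem~\ref{thm:divisor}(a) used only two agents.

For WWEF1, it is enough to check \eqref{eq:weak} for $i\ne j$ just after a turn $k$ of agent $j$, as the right side cannot drop before her next turn.
If $i$ was eligible in turn $k$, then $t_j/w_j\le(t_i+1)/w_i$.
If not, then $(t_j-1)/w_j<k\le t_i/w_i$.
Either inequality gives \eqref{eq:weak}.

For WPROP1, suppose that the condition of Theorem~\ref{thm:main}(c) fails, so that $d:=(t_i(k)+1)/w_i<k$ for some $i$ and $k$.
Let $\ell\le k$ be the last turn whose pick has deadline above $d$, or $\ell=0$ if there is none.
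The picks in turns $\ell+1,\dots,k$, together with agent $i$'s pending $(t_i(k)+1)$st pick, are $k-\ell+1$ picks with deadline at most $d$.
If one of them is agent $j$'s $s$th pick, then $s\le w_jk$.
Also $s-1\ge w_j\ell$: this is trivial for $\ell=0$, and otherwise $j$ was passed over in turn $\ell$ for a later deadline, so she was ineligible.
Hence at most $w_j(k-\ell)$ of these picks belong to $j$.
Summing over $j$ gives $k-\ell+1\le k-\ell$, a contradiction.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the fairness characterizations for picking sequences, as well as weight-monotonicity for two agents, follow from counting picks at the moment when a top set runs out.
For any number of agents, Lemma~\ref{lem:stop} says that these moments and an agent's own turns determine her bundle.
With three agents, however, a higher weight can make a top set run out sooner, as happens in the counterexamples of CSS.
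It would be interesting to determine which changes to a sequence benefit an agent under all preferences when $n\ge3$.

\end{document}
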